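\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\sM{\mathsf{M}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\pt{\mathrm{pt}}

\begin{document}

\title[Nef tropical toric vector bundles]{The Fulton--Lazarsfeld theorem for nef tropical toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tropical toric vector bundle is given by Klyachko filtrations on a matroid, which need not be representable. We show that the Schur classes of a nef tropical toric vector bundle are nonnegative, and that those of an ample one are positive, in every rank and dimension. No global generation is assumed. The main step is a proof of the hard Lefschetz theorem and of the Hodge--Riemann relations for projective bundle rings, on the whole ample cone. As an application, the Hodge standard conjecture holds for every polarization of a projectivized toric vector bundle, in any characteristic.
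\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The positivity of a vector bundle is reflected in its characteristic classes. For an ample bundle on a complex projective variety, Bloch and Gieseker proved that the Chern classes are numerically positive \cite{BG}, and Fulton and Lazarsfeld extended this to all Schur classes \cite{FL}. When the bundle is globally generated, Schur classes are represented by degeneracy loci, and their nonnegativity is visible. The content of the two theorems is that ampleness suffices, and both proofs rest on the hard Lefschetz theorem.

On a toric variety, Klyachko described equivariant bundles by filtrations of a vector space \cite{Kl}. Replacing this vector space by a matroid leads to the \emph{tropical toric vector bundles} of Kaveh--Manon \cite{KaMa} and Khan--Maclagan \cite{KhMa}. They have Chern classes, which include the tautological classes of matroids of \cite{BEST}, and their nefness can be defined on invariant curves. In general there is no variety playing the role of the projectivization, so classical Hodge theory does not apply. One is led to ask whether the Fulton--Lazarsfeld inequalities survive.

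Several recent works bear on this question. Larson and Partida proved the K\"ahler package for rings modelled on projectivizations of globally generated toric bundles \cite{LP}. Positivity of Schur classes in such formal settings is developed by Larson--Stapledon \cite{LS} and Li--Zheng \cite{LZ}, and Chern inequalities for globally generated tropical bundles appear in \cite{NW}. Combinatorial Bloch--Gieseker inequalities on toric surfaces are the subject of Spink's paper \cite{Sp}. However, even an ample toric vector bundle on $\P^2$ can fail to be globally generated \cite{DJS}. To our knowledge, the question for nef or ample tropical bundles has remained open in dimension at least three. We answer it in all dimensions.

Let $X$ be a smooth projective toric variety of dimension $n$, with real cohomology ring $A(X)$. For a tropical toric vector bundle $\cE$ on $X$ and a partition $\lambda$, write $s_\lambda(\cE)\in A^{|\lambda|}(X)$ for the Schur polynomial in the Chern roots of $\cE$. Thus $s_{(1^k)}(\cE)=c_k(\cE)$. The definitions are recalled in Section \ref{sec:bundles}.

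\begin{theorem}
\label{theo:FL}
Let $\cE$ be a tropical toric vector bundle of rank $r$ on $X$. Let $\lambda$ be a partition with at most $r$ parts, and let $V\subset X$ be an orbit closure of dimension $|\lambda|$.
\begin{itemize}
\item[i)] If $\cE$ is nef, then $\int_V s_\lambda(\cE)\geq 0$.
\item[ii)] If $\cE$ is ample, then $\int_V s_\lambda(\cE)>0$.
\end{itemize}
\end{theorem}

We deduce this from a Hodge theoretic statement. Set
$$p_\cE(\xi)=\xi^r-c_1(\cE)\xi^{r-1}+\cdots+(-1)^rc_r(\cE),$$
and, for tropical toric vector bundles $\cE_1,\ldots,\cE_m$ on $X$, consider the ring
$$A(\cE_1,\ldots,\cE_m)=A(X)[\xi_1,\ldots,\xi_m]\big/\big(p_{\cE_1}(\xi_1),\ldots,p_{\cE_m}(\xi_m)\big).$$
It stands in for the cohomology of $\P(\cE_1)\times_X\cdots\times_X\P(\cE_m)$, and it has a natural cone of ample classes (Definition \ref{def:nef}).

\begin{theorem}
\label{theo:Kahler}
The ring $A(\cE_1,\ldots,\cE_m)$ satisfies the mixed hard Lefschetz theorem and the mixed Hodge--Riemann relations with respect to its ample cone.
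\end{theorem}

This has content for actual toric vector bundles too, since the Hodge--Riemann relations for algebraic cycles in positive characteristic form one of Grothendieck's standard conjectures \cite{Gr}. The following extends the cases obtained from global generation in \cite{LP} to all polarizations.

\begin{corollary}
\label{cor:standard}
Let $E_1,\ldots,E_m$ be toric vector bundles on a smooth projective toric variety $X$ over an algebraically closed field of any characteristic. Then $\P(E_1)\times_X\cdots\times_X\P(E_m)$ satisfies the Hodge standard conjecture for every ample class.
\end{corollary}

The proof has three parts. First, we show that nefness amounts to the convexity of one piecewise linear function for each cocircuit of the matroid. This property passes to quotients and to invariant divisors, and it forces the existence of one global section. For toric vector bundles, the existence of sections of nef bundles is a theorem of Hering, Musta\c{t}\u{a} and Payne \cite{HMP}. Second, we show that one section at each stage is enough to run the induction of McMullen \cite{Mc}, in the mixed form of \cite{Ti,ADH} (see also \cite{AHK}). This requires blowing up $X$. We come back down by comparing signatures along blow-ups with centers of codimension two, in the spirit of \cite{dCM,ADH}. Third, we express Schur numbers as values of Hodge--Riemann forms on products of Vandermonde determinants, following the abelianization principle of \cite{ES,Ma}. The passage from a K\"ahler package to Schur positivity is also the theme of \cite{LS,LZ}, and we claim no priority for it.

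\begin{remark}
The matroid is used in an essential way, to produce quotients. We do not treat collections of Chern roots that come from no matroid.
\end{remark}

Section \ref{sec:bundles} contains the definitions, the operations on tropical bundles, and the convexity criterion. Theorem \ref{theo:Kahler} is proved in Section \ref{sec:hodge}, and Theorem \ref{theo:FL} in Section \ref{sec:schur}. Section \ref{sec:applications} gives applications, including Corollary \ref{cor:standard}.

\section{Tropical toric vector bundles}
\label{sec:bundles}

\subsection{Toric varieties and piecewise polynomials}
\label{sec:toric}
We refer to \cite{CLS,Br} for the facts below. Let $N$ be a lattice of rank $n$ with dual $M$, let $\Sigma$ be a smooth projective fan in $N_\R$, and let $X$ be the associated complex variety. A ray $\rho$ has primitive generator $v_\rho$ and divisor $D_\rho$.

The ring $A(X)=\bigoplus_jH^{2j}(X,\R)$ is generated by the $D_\rho$. It is the ring of continuous piecewise polynomial functions on $\Sigma$, modulo the ideal generated by $M$. A piecewise linear function $a$ has class $\sum_\rho a(v_\rho)D_\rho$, which we also denote by $a$. With this convention, $a$ is nef if and only if it is convex. An ample class has a representative with $a(v_\rho)>0$ for all $\rho$.

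For each $\rho$, fix $m_\rho\in M$ with $m_\rho(v_\rho)=1$. The restriction $A(X)\to A(D_\rho)$ is given, on the cones containing $\rho$, by the substitution
\begin{equation}
\label{eq:substitution}
u\longmapsto u-u(v_\rho)\,m_\rho,\qquad u\in M.
\end{equation}

We will need the following lemma of De Concini and Procesi \cite{DP}.

\begin{lemma}
\label{lem:DP}
Given finitely many elements of $M$, there is a sequence of star subdivisions of two-dimensional cones after which none of them changes sign on any cone.
\end{lemma}

\begin{proof}
It is enough to treat one element $u$. To a two-dimensional cone on which $u$ changes sign, attach the pair $(p,q)$ of absolute values of $u$ on its generators, with $p\geq q$. Subdivide a cone whose pair is lexicographically largest. If $p=q$, then $u$ changes sign on none of the new two-dimensional cones. If $p>q$, each new pair consists of $p-q$ and of a number at most $q$, so it is smaller than $(p,q)$. Hence the process terminates.
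\end{proof}

\subsection{Matroids and filtrations}
Let $\sM$ be a loopless matroid of rank $r\geq1$ on a finite set $G$. For a basis $B$ and $e\in G$, let $B(e)$ be the smallest subset of $B$ whose span contains $e$. A \emph{cocircuit} is the complement of a hyperplane. Recall that every flat is an intersection of hyperplanes.

\begin{definition}[\cite{KaMa}]
\label{def:bundle}
A \emph{tropical toric vector bundle} $\cE$ on $X$ with matroid $\sM$ is a family of functions $\varphi_e:N_\R\to\R$, $e\in G$, with the following property. For each maximal cone $\sigma$, there are a basis $B_\sigma$ and elements $u_{\sigma,b}\in M$, $b\in B_\sigma$, such that
\begin{equation}
\label{eq:apartment}
\varphi_e=\min_{b\in B_\sigma(e)}u_{\sigma,b}\quad\text{on }\sigma,\text{ for all }e\in G.
\end{equation}
\end{definition}

We will say \emph{tropical bundle} for short. For $v\in N_\R$ and $t\in\R$, set
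$$F(v,t)=\{e:\varphi_e(v)\geq t\},\qquad F^+(v,t)=\{e:\varphi_e(v)>t\}.$$
Condition (\ref{eq:apartment}) says that $\varphi_b=u_{\sigma,b}$ on $\sigma$ for $b\in B_\sigma$, and that for $v\in\sigma$ each $F(v,t)$ is a flat spanned by a subset of $B_\sigma$. The flats $F(v_\rho,t)$ are the Klyachko filtrations.

The multiset $(u_{\sigma,b}(v))_{b}$ records the jumps in the rank of $F(v,t)$, so it does not depend on the cone $\sigma$ containing $v$. Therefore a symmetric polynomial in the \emph{Chern roots} $u_{\sigma,b}$ defines a class in $A(X)$. This gives $c_k(\cE)$ and $s_\lambda(\cE)$. The same functions $\varphi_e$ define a tropical bundle on any refinement of $\Sigma$, and its classes are the pullbacks.

For a cocircuit $K$, we put
$$q_K=\max_{e\in K}\varphi_e.$$
One should think of $q_K$ as the rank one quotient of $\cE$ by the hyperplane $G\setminus K$.

\begin{lemma}
\label{lem:q}
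Let $\cE$ be a tropical bundle.
\begin{itemize}
\item[i)] On a maximal cone $\sigma$, we have $q_K=\max_{b\in B_\sigma\cap K}u_{\sigma,b}$.
\item[ii)] For each $e\in G$, we have $\varphi_e=\min_{K\ni e}q_K$.
\end{itemize}
\end{lemma}

\begin{proof}
If $e\in K$, then $B_\sigma(e)$ is not contained in the hyperplane $G\setminus K$. So $\varphi_e\leq u_{\sigma,b}$ on $\sigma$ for some $b\in B_\sigma\cap K$, which gives i). For ii), clearly $\varphi_e\leq q_K$ when $e\in K$. Given $v$, the flat $F^+(v,\varphi_e(v))$ does not contain $e$, so it lies in a hyperplane that does not contain $e$. The complement $K$ satisfies $q_K(v)=\varphi_e(v)$.
\end{proof}

\subsection{Quotients and restrictions}
\label{sec:operations}
We say that $\Sigma$ is \emph{adapted} to $\cE$ if every $\varphi_e$ is linear on each cone. By Lemma \ref{lem:DP}, applied to the differences of Chern roots, this can be achieved by blowing up orbit closures of codimension two.

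\begin{lemma}
\label{lem:quotient}
Assume that $\Sigma$ is adapted to $\cE$ and that $r\geq2$, and let $e\in G$. There is a tropical bundle $\cE/e$ of rank $r-1$ on $X$ whose cocircuit functions are the $q_K$ with $e\notin K$, and which satisfies
$$p_\cE(\xi)=(\xi-\varphi_e)\,p_{\cE/e}(\xi).$$
\end{lemma}

\begin{proof}
Let $\sigma$ be a maximal cone. As $\varphi_e$ is linear on $\sigma$, it equals $u_{\sigma,b_0}$ there for some $b_0\in B_\sigma(e)$. Exchanging $b_0$ for $e$ gives a basis that meets each $F(v,t)$, $v\in\sigma$, in as many elements as $B_\sigma$ does. So we may assume that $e\in B_\sigma$ for every $\sigma$.

Let $\sM'$ be the contraction of $\sM$ by the flat spanned by $e$. It is loopless, and its cocircuits are the cocircuits of $\sM$ that avoid $e$. For an element $f$ of $\sM'$, let $\varphi'_f$ be the minimum of the $q_K$ over the cocircuits of $\sM'$ containing $f$.

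On $\sigma$, define functions $\psi_f$ by formula (\ref{eq:apartment}), using the basis $B_\sigma\setminus\{e\}$ of $\sM'$ and the same $u_{\sigma,b}$. The proof of Lemma \ref{lem:q} applies to these functions. Part i) gives $\max_{f\in K}\psi_f=q_K$ on $\sigma$, and then part ii) gives $\psi_f=\varphi'_f$ on $\sigma$. Thus $(\varphi'_f)$ is a tropical bundle with the required cocircuit functions and Chern roots.
\end{proof}

For a piecewise linear function $f$ and a point $v$, set
$$\partial_vf(x)=\lim_{\varepsilon\to0^+}\varepsilon^{-1}\big(f(v+\varepsilon x)-f(v)\big).$$
If $f$ is convex, so is $\partial_vf$. Let $\sM_v$ be the direct sum over $t$ of the minors $(\sM|F(v,t))/F^+(v,t)$. It is a loopless matroid of rank $r$ on $G$.

\begin{lemma}
\label{lem:local}
Let $v\in N_\R$.
\begin{itemize}
\item[i)] If $v\in\sigma$, then $B_\sigma$ is a basis of $\sM_v$, and the functions $\partial_v\varphi_e$ satisfy (\ref{eq:apartment}) on $\sigma+\R v$, for the matroid $\sM_v$.
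\item[ii)] For each cocircuit $K'$ of $\sM_v$, the function $\max_{e\in K'}\partial_v\varphi_e$ equals $\partial_vq_K$ for some cocircuit $K$ of $\sM$. Conversely, every $\partial_vq_K$ is a maximum of such functions.
\end{itemize}
\end{lemma}

\begin{proof}
The flats $F(v,t)$ and $F^+(v,t)$ are spanned by subsets of $B_\sigma$. So $B_\sigma$ is a basis of $\sM_v$, and the smallest subset spanning $e$ in $\sM_v$ consists of the $b\in B_\sigma(e)$ with $u_{\sigma,b}(v)=\varphi_e(v)$. Differentiating (\ref{eq:apartment}) gives i).

For a cocircuit $K$ of $\sM$ with $q_K(v)=t$, we have
$$\partial_vq_K=\max_{e\in K\cap F(v,t)}\partial_v\varphi_e.$$
A cocircuit $K'$ of $\sM_v$ has the form $F(v,t)\setminus H'$, where $H'\supset F^+(v,t)$ is a flat of corank one in $F(v,t)$. Choose a hyperplane $H$ of $\sM$ containing $H'$ but not $F(v,t)$. Then $H\cap F(v,t)=H'$, so $K=G\setminus H$ satisfies $q_K(v)=t$ and $K\cap F(v,t)=K'$. Conversely, for any $K$ with $q_K(v)=t$, the set $K\cap F(v,t)$ is the complement in $F(v,t)$ of a flat containing $F^+(v,t)$. It is therefore a union of cocircuits of $\sM_v$.
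\end{proof}

\begin{corollary}
\label{cor:restriction}
The matroid $\sM_{v_\rho}$ and the functions $\partial_{v_\rho}\varphi_e-\varphi_e(v_\rho)m_\rho$ define a tropical bundle $\cE|_{D_\rho}$ on $D_\rho$. Its Chern classes are the restrictions of those of $\cE$. Up to a linear function, each of its cocircuit functions has the form $\partial_{v_\rho}q_K$.
\end{corollary}

\begin{proof}
The number $\varphi_e(v_\rho)$ is constant on each summand of $\sM_{v_\rho}$. So the statement follows from Lemma \ref{lem:local} and (\ref{eq:substitution}).
\end{proof}

\subsection{Nefness and convexity}

\begin{definition}
\label{def:nef}
A tropical bundle is \emph{nef} if all its functions $q_K$ are convex. It is \emph{ample} if there is an ample $a'\in A^1(X)$ such that all $q_K-a'$ are convex.

Given $\cE_1,\ldots,\cE_m$, a class in $A^1(\cE_1,\ldots,\cE_m)$ is \emph{ample} if it can be written as $a+\sum t_i\xi_i$, with $a\in A^1(X)$ and all $t_i>0$, in such a way that for some ample $a'\in A^1(X)$,
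\begin{equation}
\label{eq:ample}
a-a'+\sum_{i=1}^mt_i\,q_{K_i}\quad\text{is convex for all cocircuits $K_i$ of $\cE_i$.}
\end{equation}
\end{definition}

Let us compare this with positivity on invariant curves. Let $\tau=\sigma\cap\sigma'$ be a wall, and let $w\in N$ map to a generator of $N/(N\cap\R\tau)$. Call a point $v$ in the relative interior of $\tau$ \emph{general} if distinct restrictions $u_{\sigma,b}|_\tau$ take distinct values at $v$. By Lemma \ref{lem:local}, the matroid $\sM_v$ and the functions $s\mapsto\partial_v\varphi_e(sw)$ define a tropical bundle $\cE_v$ on $\P^1$. We regard it as the restriction of $\cE$ to the curve of $\tau$.

\begin{proposition}
\label{prop:curves}
The nefness of $\cE_v$ does not depend on the general point $v\in\tau$. The bundle $\cE$ is nef if and only if its restriction to every invariant curve is nef.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:q}, each $q_K$ is convex on the maximal cones, and it is linear on either side of $\tau$ near a general $v$. A generic line crosses the walls at general points. So $q_K$ is convex if and only if $s\mapsto\partial_vq_K(sw)$ is convex for all $\tau$ and all general $v$. By Lemma \ref{lem:local}, $\cE$ is thus nef if and only if all the $\cE_v$ are.

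It remains to prove the first assertion. The cocircuit functions of $\cE_v$ are computed on the spanning set $S=B_\sigma\cup B_{\sigma'}$. The trace on $S$ of a cocircuit is a union of cocircuits of $\sM_v|S$, and every cocircuit of $\sM_v|S$ is such a trace. So it suffices to show that $\sM_v|S$ is independent of $v$.

For a linear function $u$ on $\tau$, let $V_u$ be the flat of elements $e$ with $\varphi_e\geq u$ on $\tau$. Let $V_u^+$ be the span of the $b\in B_\sigma\cap V_u$ with $\varphi_b|_\tau\neq u$. The summands of $\sM_v|S$ are the restrictions of $\sM/F^+(v,u(v))$ to the sets $\{b\in S:\varphi_b|_\tau=u\}\subset V_u$. The flat $F^+(v,u(v))$ is spanned by $V_u^+$ and by elements of $B_\sigma\setminus V_u$, and the latter are independent modulo $V_u$. So on $V_u$, contracting this flat has the same effect as contracting $V_u^+$, which does not depend on $v$.
\end{proof}

\begin{remark}
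Suppose that a tropical bundle on $\P^1$ splits, that is, one basis $B$ serves for both cones. Its summands have degrees $d_b=\varphi_b(1)+\varphi_b(-1)$. Then $q_K(1)+q_K(-1)\geq d_b$ for $b\in B\cap K$, with equality when $B\cap K=\{b\}$. So when the restrictions to invariant curves split, $\cE$ is nef (resp.\ ample) exactly when all their summands have nonnegative (resp.\ positive) degree. This is the condition used in \cite{HMP,KaMa}. Definition \ref{def:nef} does not require any splitting.
\end{remark}

\begin{remark}
The bundle $\cE$ is \emph{globally generated} if the bases can be chosen so that $\varphi_b\geq u_{\sigma,b}$ on all of $N_\R$, for $b\in B_\sigma$. Then $q_K$ is the maximum of the $u_{\sigma,b}$ over all $\sigma$ and all $b\in B_\sigma\cap K$, so $\cE$ is nef. The converse fails by \cite{DJS}. Nefness is preserved by direct sums, so there are also nef bundles that are neither globally generated nor representable over any field.
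\end{remark}

\section{Hodge theory of projective towers}
\label{sec:hodge}

\subsection{The K\"ahler package}
Let $A=A^0\oplus\cdots\oplus A^d$ be a finite dimensional commutative graded real algebra. We assume it has a degree map $\deg:A^d\to\R$ such that the pairings $A^j\times A^{d-j}\to\R$ are perfect. Let $\cC\subset A^1$ be a nonempty convex cone.

\begin{definition}
The pair $(A,\cC)$ has the \emph{K\"ahler package} if the following hold for all $j\leq d/2$ and all $\ell_0,\ldots,\ell_{d-2j}\in\cC$, where $\Omega=\ell_1\cdots\ell_{d-2j}$.
\begin{itemize}
\item[(HL)] The quadratic form $Q_\Omega(x)=\deg(\Omega x^2)$ on $A^j$ is nondegenerate.
\item[(HR)] The form $(-1)^jQ_\Omega$ is positive definite on $\{x\in A^j:\ell_0\Omega x=0\}$.
\end{itemize}
\end{definition}

The next lemma is standard.

\begin{lemma}
\label{lem:deform}
Assume that {\rm (HL)} holds for all $j$ and all tuples in $\cC$. Assume also that, for some $\ell\in\cC$, {\rm (HR)} holds when all the $\ell_i$ equal $\ell$. Then $(A,\cC)$ has the K\"ahler package.
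\end{lemma}

\begin{proof}
Let $P\subset A^j$ be the kernel of $\ell_0\Omega$. By (HL) in degree $j-1$, we have $A^j=P\oplus\ell_0A^{j-1}$, and this sum is orthogonal for $Q_\Omega$. So $P$ varies continuously with the tuple and $Q_\Omega|_P$ is nondegenerate. Its signature is constant because $\cC$ is connected.
\end{proof}

\subsection{Towers and their divisors}
\label{sec:towers}
In Section \ref{sec:schur} we will need slightly more general rings than those of Theorem \ref{theo:Kahler}.

\begin{definition}
A \emph{tower} over $X$ is given by nef tropical bundles $\cE_1,\ldots,\cE_m$ and by nonempty sets $J_i\subset\{1,\ldots,i-1\}$ for $m<i\leq m'$. Its ring is
$$A=A(X)[\xi_1,\ldots,\xi_{m'}]/(p_1,\ldots,p_{m'}),$$
where $p_i=p_{\cE_i}(\xi_i)$ for $i\leq m$, and $p_i=\prod_{j\in J_i}(\xi_i-\xi_j)$ for $i>m$. Its cone $\cC$ consists of the classes $a+\sum_{i\leq m'}t_i\xi_i$, with all $t_i>0$, such that $(a,t_1,\ldots,t_m)$ satisfies (\ref{eq:ample}) for some ample $a'$.
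\end{definition}

Let $r_i$ be the degree of $p_i$. The ring $A$ is free over $A(X)$, with basis the monomials $\prod\xi_i^{k_i}$, $k_i<r_i$. It is generated by $A^1$, and its top degree is $d=n+\sum(r_i-1)$, which we call the \emph{dimension} of the tower. We normalize the degree map by
$$\deg\Big([\pt]\prod_i\xi_i^{r_i-1}\Big)=1.$$
The pairings are perfect, since each $p_i$ is monic in $\xi_i$.

The cone $\cC$ is convex. It is stable under adding a nef class of $X$ and, since the $\cE_i$ are nef, under adding nonnegative multiples of the $\xi_i$. If $\ell\in\cC$ and $a\in A^1(X)$, then $\ell+sa\in\cC$ for $|s|$ small.

\begin{lemma}
\label{lem:start}
A tower that satisfies {\rm (HL)} for all $j$ and all tuples in $\cC$ has the K\"ahler package.
\end{lemma}

\begin{proof}
Let $a$ be ample and let $\varepsilon>0$. Put $\eta_i=\varepsilon^i\xi_i$ and $\ell=a+\sum\eta_i\in\cC$. In the variables $\eta_i$, the relations are
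$$\sum_k(-\varepsilon^i)^kc_k(\cE_i)\,\eta_i^{r_i-k}=0\quad(i\leq m),\qquad\prod_{j\in J_i}(\eta_i-\varepsilon^{i-j}\eta_j)=0\quad(i>m).$$
So in the monomial basis, the structure constants tend as $\varepsilon\to0$ to those of the cohomology ring of $X\times\prod\P^{r_i-1}$. The degree maps agree up to a positive factor, and $\ell$ becomes a K\"ahler class. The classical hard Lefschetz theorem and Hodge--Riemann relations are open conditions, so they hold for $\ell$ when $\varepsilon$ is small. We conclude by Lemma \ref{lem:deform}.
\end{proof}

We call the following classes $h\in A^1$ the \emph{divisors} of the tower. Each comes with a tower $A_h$ of dimension $d-1$.
\begin{itemize}
\item[(a)] The class $h=D_\rho$. The tower $A_h$ lies over $D_\rho$ and has bundles $\cE_i|_{D_\rho}$.
\item[(b)] The class $h=\xi_i-\varphi_e$, where $i\leq m$, $r_i\geq2$, $\Sigma$ is adapted to $\cE_i$, and $e$ is an element of the matroid of $\cE_i$. In $A_h$, we replace $\cE_i$ by $\cE_i/e$.
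\item[(c)] The class $h=\xi_i-\xi_j$, where $i>m$, $r_i\geq2$ and $j\in J_i$. In $A_h$, we remove $j$ from $J_i$.
\end{itemize}
When $r_i=1$, the expressions in (b) and (c) are zero in $A$.

\begin{lemma}
\label{lem:divisors}
For each divisor $h$, the natural surjection $A\to A_h$, $x\mapsto x|_h$, maps $\cC$ into the cone of $A_h$. Moreover $\deg(hx)=\deg(x|_h)$ for $x\in A^{d-1}$. In particular, $x|_h=0$ implies $hx=0$.
\end{lemma}

\begin{proof}
In case (a), nefness and condition (\ref{eq:ample}) are preserved by Corollary \ref{cor:restriction}, because $\partial_{v_\rho}$ preserves convexity. In case (b) they are preserved by Lemma \ref{lem:quotient}, and in case (c) they are unchanged.

The degree formula in case (a) is the projection formula. In the other cases, $p_i=hp_i'$ and $A_h=A/(p_i')$, so $hx$ depends only on $x|_h$. It is then enough to check the formula on $x=[\pt]\,\xi_i^{r_i-2}\prod_{k\neq i}\xi_k^{r_k-1}$. This class is killed by $A^1(X)$. It is also killed by $\xi_j$ for $j<i$, for degree reasons in the tower formed by the first $j$ variables. Hence $\deg(hx)=\deg(\xi_ix)=1$. The last assertion follows from duality.
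\end{proof}

\subsection{Effective decomposition of ample classes}
The next lemma takes the place of global generation. For a single nef bundle and $a_0=0$, it provides one equivariant global section.

\begin{lemma}
\label{lem:section}
Let $a_0$ be piecewise linear on $\Sigma$ and let $t_1,\ldots,t_m\geq0$. Assume that $a_0+\sum t_iq_{K_i}$ is convex for all cocircuits $K_i$ of $\cE_i$. Then there are a linear function $u$ and elements $e_i$ of the matroids of the $\cE_i$ such that
$$a_0+\sum_it_i\varphi_{e_i}\geq u\quad\text{on }N_\R.$$
\end{lemma}

\begin{proof}
Let $G_i$ be the ground set of $\cE_i$, and put $\psi=a_0+\sum_it_i\max_{e\in G_i}\varphi_e$. Choose a point $v_0$ near which $\psi$ equals a linear function $u$. Choose $e_i\in G_i$ with $\varphi_{e_i}(v_0)$ maximal.

Let $K_i$ be any cocircuits with $e_i\in K_i$, and let $f=a_0+\sum t_iq_{K_i}$. Then $f\leq\psi$, with equality at $v_0$. So the convex function $f-u$ has a local maximum, equal to $0$, at $v_0$. It must vanish near $v_0$, and hence it is nonnegative everywhere. Now take the minimum over the $K_i$ and apply Lemma \ref{lem:q} ii).
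\end{proof}

\begin{proposition}
\label{prop:effective}
Assume that $\Sigma$ is adapted to all the bundles of a tower. Then every $\ell\in\cC$ is a linear combination, with positive coefficients, of a family of divisors that spans $A^1$.
\end{proposition}

\begin{proof}
Write $\ell=a+\sum t_i\xi_i$ as in the definition of $\cC$. For $i>m$, choose $j\in J_i$ and put $h_i=\xi_i-\xi_j$. Eliminating $\xi_{m'},\ldots,\xi_{m+1}$ in this order, we get
$$\ell=a+\sum_{i\leq m}t_i'\xi_i+\sum_{i>m}t_i'h_i,\qquad t_i'\geq t_i>0.$$
As the $\cE_i$ are nef, (\ref{eq:ample}) still holds for the $t_i'$. Represent $a'$ by a function that is positive on every $v_\rho$. Lemma \ref{lem:section}, applied to $a_0=a-a'$, gives $e_i$ and $u$ such that
$$b:=a+\sum_{i\leq m}t_i'\varphi_{e_i}-u\ \geq\ a'.$$
Setting $h_i=\xi_i-\varphi_{e_i}$ for $i\leq m$, we obtain
$$\ell=\sum_\rho b(v_\rho)D_\rho+\sum_{i\leq m'}t_i'h_i.$$
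All coefficients are positive, and the $D_\rho$ and $h_i$ span $A^1$. Finally we discard the $h_i$ with $r_i=1$, which are zero.
\end{proof}

\subsection{Proof of the K\"ahler package}

\begin{theorem}
\label{theo:towers}
Every tower has the K\"ahler package.
\end{theorem}

\begin{proof}
We argue by induction on the dimension $d$, for all $X$ at once. The case $d=0$ is trivial. By Lemma \ref{lem:start}, we only have to prove (HL). Fix $j$ with $k=d-2j>0$, and let $\Omega=\ell_1\cdots\ell_k$ with $\ell_i\in\cC$. The radical of $Q_\Omega$ is $R=\{x\in A^j:\Omega x=0\}$.

For $x\in R$ and a divisor $h$, we can apply (HR) in $A_h$ to $x|_h$, with $\ell_1$ in the role of $\ell_0$. By Lemma \ref{lem:divisors}, this gives
\begin{equation}
\label{eq:localHR}
(-1)^j\deg(h\,\ell_2\cdots\ell_k\,x^2)\geq0,\quad\text{with equality only if }hx=0.
\end{equation}

\emph{Step 1: adapted fans.} Assume that $\Sigma$ is adapted to all the $\cE_i$. Write $\ell_1=\sum b_hh$ as in Proposition \ref{prop:effective}. For $x\in R$, we have
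$$0=\deg(\Omega x^2)=\sum_hb_h\deg(h\,\ell_2\cdots\ell_k\,x^2).$$
By (\ref{eq:localHR}), $x$ is killed by every $h$ in the sum, hence by $A^1$. Since $A^1$ generates $A$ and $j<d$, duality gives $x=0$.

By Lemma \ref{lem:DP}, it now suffices to prove the following. Let $X'\to X$ be the blow-up of an orbit closure $Z$ of codimension two, and let $(A',\cC')$ be the pullback of the tower. If (HL) holds for $A'$, then it holds for $A$. We do this in two more steps.

\emph{Step 2: all the nondegenerate forms $Q_\Omega$ on $A^j$ have the same signature.} Let $A_Z$ be the tower over $Z$ obtained by restricting twice. It has dimension $d-2$. Let $E$ be the exceptional divisor. Since $A'=A\otimes_{A(X)}A(X')$, the blow-up formula gives
$$A'^{\,j}=A^j\oplus E\cdot A_Z^{j-1},\qquad Q'_\Omega(x+Ez)=Q_\Omega(x)-Q^Z_\Omega(z),$$
where $Q'_\Omega$ and $Q^Z_\Omega$ are the forms on $A'$ and $A_Z$. As $(d-2)-2(j-1)=k$, the induction hypothesis shows that $Q^Z_\Omega$ is nondegenerate for every tuple in $\cC$. Its signature is therefore constant.

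If $Q_\Omega$ is nondegenerate, then so is $Q'_\Omega$. Convexity does not depend on the fan, so each $\ell_i$ enters $\cC'$ after adding an arbitrarily small ample class of $X'$. Hence $Q'_\Omega$ has the signature shared by all tuples in $\cC'$. This determines the signature of $Q_\Omega$.

\emph{Step 3: a degenerate form would change the signature.} Suppose that $R\neq0$. Let $a=\sum_\rho D_\rho$, and set $Q_1(x)=\deg(a\,\ell_2\cdots\ell_k\,x^2)$. We claim that $(-1)^jQ_1$ is positive definite on $R$.

By (\ref{eq:localHR}) it is nonnegative on $R$, and if it vanishes at $x\in R$, then $D_\rho x=0$ for all $\rho$. The coefficients of $x$ in the monomial basis are then multiples of $[\pt]$. So $x=[\pt]z$, where $z$ has degree $j-n$ in the restriction $A_{\pt}$ of the tower to a fixed point, and $\Omega z=0$ in $A_{\pt}$. This tower has dimension $d-n<d$, and $k\leq(d-n)-2(j-n)$. So (HL) for $A_{\pt}$ gives $z=0$, which proves the claim.

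For $|s|$ small, $\ell_1+sa$ lies in $\cC$, and the tuple $(\ell_1+sa,\ell_2,\ldots,\ell_k)$ has form $Q_\Omega+sQ_1$. Since $Q_1$ is definite on the radical of $Q_\Omega$, this form is nondegenerate for small $s\neq0$. Its numbers of positive eigenvalues for $s>0$ and for $s<0$ differ by $\dim R$. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Kahler}]
Add a sufficiently ample integral piecewise linear function $a_i$ to all the functions $\varphi_e$ of $\cE_i$. This adds $a_i$ to the Chern roots and to the $q_K$. As the $q_K$ are convex on each cone, the new bundles are nef. The change of variables $\xi_i\mapsto\xi_i+a_i$ identifies the rings and their ample cones. We conclude by Theorem \ref{theo:towers}, with $m'=m$.
\end{proof}

\section{Positivity of Schur classes}
\label{sec:schur}

\subsection{A pushforward formula}
\label{sec:push}
Let $B$ be a commutative real algebra and let $p\in B[\xi]$ be monic of degree $r$. Write $s_\mu(p)\in B$ for the Schur polynomial in the roots of $p$. The $B$-linear map $B[\xi]/(p)\to B$ that extracts the coefficient of $\xi^{r-1}$ sends $\xi^{r-1+i}$ to $s_{(i)}(p)$, which is zero for $i<0$. Applying it in each variable, we get a map
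$$\pi_*:B[\xi_1,\ldots,\xi_k]/(p(\xi_1),\ldots,p(\xi_k))\longrightarrow B.$$

\begin{lemma}
\label{lem:push}
If $k\leq r$ and $\mu$ has at most $k$ parts, then
$$\pi_*\Big(\prod_{i<j}(\xi_i-\xi_j)^2\,(\xi_1\cdots\xi_k)^{r-k}\,s_\mu(\xi_1,\ldots,\xi_k)\Big)=(-1)^{\binom k2}\,k!\;s_\mu(p).$$
\end{lemma}

\begin{proof}
The argument of $\pi_*$ equals $(-1)^{\binom k2}\det(\xi_i^{\mu_j+r-j})\det(\xi_i^{j-1})$. Expanding the two determinants, we see that their product is sent to $k!\det\big(s_{(\mu_i-i+j)}(p)\big)$. This is $k!\,s_\mu(p)$ by the Jacobi--Trudi identity.
\end{proof}

Now let $\cE$ be nef of rank $r$, and let $\lambda=(\lambda_1,\ldots,\lambda_r)$, with zero parts allowed. We build a tower $A$, of dimension $d$, with variables $\xi_{k,i}$ for $1\leq i\leq k\leq r$, ordered by decreasing level $k$. The relations are
$$p_\cE(\xi_{r,i})=0,\qquad\prod_{j=1}^{k+1}(\xi_{k,i}-\xi_{k+1,j})=0\quad(k<r).$$
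The group $W=\mathfrak{S}_1\times\cdots\times\mathfrak{S}_r$ permutes the variables within each level. It acts on $A$, fixing $A(X)$ and the degree map. Set
$$\Delta=\prod_{k=1}^r\prod_{i<j}(\xi_{k,i}-\xi_{k,j}),\qquad
\Theta=\Big(\prod_i\xi_{r,i}\Big)^{\lambda_r}\prod_{k<r}\Big(\prod_i\xi_{k,i}\Big)^{1+\lambda_k-\lambda_{k+1}},$$
and let $\delta$ be the degree of $\Delta$. A direct count shows that $\Delta^2\Theta$ has degree $d-n+|\lambda|$.

\begin{lemma}
\label{lem:formula}
For $y\in A^{n-|\lambda|}(X)$, we have
$$(-1)^\delta\deg(\Delta^2\,\Theta\,y)=|W|\int_Xs_\lambda(\cE)\,y.$$
\end{lemma}

\begin{proof}
Put $\lambda_{r+1}=0$ and $\mu^k=(\lambda_1-\lambda_{k+1},\ldots,\lambda_k-\lambda_{k+1})$. In the $k$ variables of level $k$, we have
$$s_{\mu^k}=(\xi_{k,1}\cdots\xi_{k,k})^{\lambda_k-\lambda_{k+1}}\,s_{\mu^{k-1}}.$$
Apply Lemma \ref{lem:push} to the levels $k=1,\ldots,r$ in turn. For $k<r$, level $k$ contributes the factor $(-1)^{\binom k2}k!$ and leaves $s_{\mu^k}$ in the variables of level $k+1$. The last level contributes $(-1)^{\binom r2}r!$ and leaves $s_\lambda(\cE)$.
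\end{proof}

Call $x\in A$ \emph{alternating} if $W$ acts on it by the product of the sign characters.

\begin{lemma}
\label{lem:alternating}
An alternating class of degree greater than $d-\delta$ is zero. An alternating class $x$ of degree $d-\delta$ is zero if $\deg(x\Delta)=0$.
\end{lemma}

\begin{proof}
If $x$ is alternating, then $\deg(xz)$ depends only on the alternating part of $z$. The alternating part of a polynomial in the $\xi_{k,i}$ with coefficients in $A(X)$ is divisible by $\Delta$. So it vanishes in degree less than $\delta$, and is a real multiple of $\Delta$ in degree $\delta$. The lemma follows by duality.
\end{proof}

\subsection{The Fulton--Lazarsfeld inequalities}

\begin{proposition}
\label{prop:schur}
Let $\cE$ be nef, and let $y=a_1\cdots a_p$ be a product of nef classes in $A^1(X)$.
\begin{itemize}
\item[i)] If $|\lambda|+p=n$, then $\int_Xs_\lambda(\cE)\,y\geq0$.
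\item[ii)] If $|\lambda|+p=n-2$, then the quadratic form $\alpha\mapsto\int_Xs_\lambda(\cE)\,y\,\alpha^2$ on $A^1(X)$ has at most one positive eigenvalue.
\end{itemize}
\end{proposition}

\begin{proof}
We use the tower of Section \ref{sec:push}. Let $a$ be ample and put $\ell=a+\sum\xi_{k,i}$, a $W$-invariant element of $\cC$. The class $\Theta y$ is a product of linear factors, which are permuted by $W$. Let $\Omega_\varepsilon$ be obtained by adding $\varepsilon\ell$ to each factor, with $\varepsilon>0$. It is a $W$-invariant product of elements of $\cC$.

In case i), $\Omega_\varepsilon$ has $d-2\delta$ factors. The class $\ell\,\Omega_\varepsilon\Delta$ is alternating of degree $d-\delta+1$, so it vanishes by Lemma \ref{lem:alternating}. By (HR) in degree $\delta$, we get $(-1)^\delta\deg(\Omega_\varepsilon\Delta^2)\geq0$. We let $\varepsilon\to0$ and apply Lemma \ref{lem:formula}.

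In case ii), $\Omega_\varepsilon$ has $d-2\delta-2$ factors. Let $\alpha\in A^1(X)$ satisfy the linear equation $\deg(\ell\,\Omega_\varepsilon\Delta^2\alpha)=0$. Then $\ell\,\Omega_\varepsilon\Delta\alpha=0$ by Lemma \ref{lem:alternating}. By (HR) in degree $\delta+1$, we get $(-1)^\delta\deg(\Omega_\varepsilon\Delta^2\alpha^2)\leq0$. So this quadratic form in $\alpha$ has at most one positive eigenvalue on $A^1(X)$. The same is true of its limit as $\varepsilon\to0$, and we apply Lemma \ref{lem:formula} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:FL}]
Nefness and ampleness pass to orbit closures by Corollary \ref{cor:restriction}, so we may assume $V=X$. Then i) follows from Proposition \ref{prop:schur}.

If $\cE$ is ample, there are an integer $c>0$ and an ample integral piecewise linear function $a$ such that all $cq_K-a$ are convex. The functions $c\varphi_e-a$ then define a nef tropical bundle $\cE_0$. In $r$ variables, we have an expansion
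$$s_\lambda(x_1+a,\ldots,x_r+a)=\sum_{\mu\subset\lambda}d_{\lambda\mu}\,s_\mu(x)\,a^{n-|\mu|}.$$
The $d_{\lambda\mu}$ are nonnegative. Indeed, by the bialternant formula, $\sum_i\partial/\partial x_i$ sends $s_\lambda$ to the sum of the $(\lambda_i+r-i)s_{\lambda'}$, over the partitions $\lambda'$ obtained by removing a box from some row $i$. Moreover $d_{\lambda\emptyset}=s_\lambda(1,\ldots,1)>0$. By Proposition \ref{prop:schur},
$$c^n\int_Xs_\lambda(\cE)=\sum_\mu d_{\lambda\mu}\int_Xs_\mu(\cE_0)\,a^{n-|\mu|}\geq d_{\lambda\emptyset}\int_Xa^n>0,$$
which proves ii).
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Lefschetz and Alexandrov--Fenchel statements}
The injectivity theorem of Bloch and Gieseker follows from Theorem \ref{theo:Kahler} by their original argument.

\begin{corollary}
Let $\cE$ be an ample tropical bundle of rank $r$. Then multiplication by $c_r(\cE)$ is injective on $A^j(X)$ for $2j\leq n-r$.
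\end{corollary}

\begin{proof}
Suppose that $c_r(\cE)x=0$, and put $z=x\sum_{i<r}(-1)^ic_i(\cE)\xi^{r-1-i}\in A(\cE)$. Then $\xi z=0$. The class $\xi$ is ample, and $z$ has degree $j+r-1<(n+r-1)/2$. So $z=0$ by (HL), and its leading coefficient $x$ vanishes.
\end{proof}

The next inequality is the tropical counterpart of a theorem of Ross and Toma \cite{RT}.

\begin{corollary}
Let $\cE$ be a nef tropical bundle and let $|\lambda|=n-2$. For $\alpha,\beta\in A^1(X)$ with $\alpha$ nef,
$$\Big(\int_Xs_\lambda(\cE)\,\alpha\beta\Big)^2\geq\int_Xs_\lambda(\cE)\,\alpha^2\cdot\int_Xs_\lambda(\cE)\,\beta^2.$$
\end{corollary}

\begin{proof}
By Proposition \ref{prop:schur}, the quadratic form is nonnegative at $\alpha$ and has at most one positive eigenvalue.
\end{proof}

\subsection{The Hodge standard conjecture}
We now work over any algebraically closed field. Let $E$ be a toric vector bundle on $X$. By Klyachko's classification \cite{Kl,Pa}, $E$ splits on the affine chart of each maximal cone $\sigma$. The splitting is given by a basis $B_\sigma$ of the fiber at the identity of the torus, together with characters $u_{\sigma,b}$. For $v\in\sigma$, the subspaces spanned by $\{b:u_{\sigma,b}(v)\geq t\}$ do not depend on $\sigma$. Hence formula (\ref{eq:apartment}) defines a tropical bundle $\cE$ on the matroid of the vectors in $\bigcup_\sigma B_\sigma$. It has the same Chern classes as $E$ \cite{Pa}. We write $\P(E)$ for the bundle of rank one quotients.

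\begin{proof}[Proof of Corollary \ref{cor:standard}]
Let $Y$ be the fiber product. We may omit the bundles of rank one. The real Chow ring of $X$ does not depend on the field, so that of $Y$ is $A(\cE_1,\ldots,\cE_m)$, with $\xi_i=c_1(\cO_{\P(E_i)}(1))$. Its pairings are perfect, so it is also the ring of real cycles modulo numerical equivalence. The conjecture for an ample class $\ell=a+\sum t_i\xi_i$ is then statement (HR), with all $\ell_i$ equal to $\ell$. By Theorem \ref{theo:Kahler}, it suffices to show that $\ell$ is ample in the sense of Definition \ref{def:nef}.

Restricting to a fiber gives $t_i>0$. Choose an ample $a'\in A^1(X)$ so small that $\ell-a'$ is ample on $Y$. Given cocircuits $K_i$, Lemma \ref{lem:DP} provides a toric blow-up $\pi:X'\to X$ such that every $q_{K_i}$ is linear on the cones of $X'$.

The hyperplane complementary to $K_i$ spans the kernel of a linear form on the fiber of $E_i$. By Lemma \ref{lem:q} i), this form defines an equivariant map $\pi^*E_i\to\cO_{X'}(q_{K_i})$. The map is surjective, since on each chart it is an isomorphism on a summand attaining the maximum. These quotients define a morphism $X'\to Y$, under which $\ell-a'$ pulls back to $a-a'+\sum t_iq_{K_i}$. This class is therefore nef, so the function is convex. This is condition (\ref{eq:ample}).
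\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} K. Adiprasito, J. Huh and E. Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), 381--452.

\bibitem{ADH} F. Ardila, G. Denham and J. Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. \textbf{36} (2023), 727--794.

\bibitem{BEST} A. Berget, C. Eur, H. Spink and D. Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023), 951--1039.

\bibitem{BG} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem{Br} M. Brion, \emph{Piecewise polynomial functions, convex polytopes and enumerative geometry}, Banach Center Publ. \textbf{36} (1996), 25--44.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

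\bibitem{dCM} M. A. de Cataldo and L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 759--772.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties II. Intersection theory}, Adv. Stud. Pure Math. \textbf{6} (1985), 481--513.

\bibitem{DJS} S. Di Rocco, K. Jabbusch and G. G. Smith, \emph{Toric vector bundles and parliaments of polytopes}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7715--7741.

\bibitem{ES} G. Ellingsrud and S. A. Str{\o}mme, \emph{On the Chow ring of a geometric quotient}, Ann. of Math. (2) \textbf{130} (1989), 159--187.

\bibitem{FL} W. Fulton and R. Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. (2) \textbf{118} (1983), 35--60.

\bibitem{Gr} A. Grothendieck, \emph{Standard conjectures on algebraic cycles}, Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969, 193--199.

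\bibitem{HMP} M. Hering, M. Musta\c{t}\u{a} and S. Payne, \emph{Positivity properties of toric vector bundles}, Ann. Inst. Fourier \textbf{60} (2010), 607--640.

\bibitem{KaMa} K. Kaveh and C. Manon, \emph{Tropical vector bundles and matroids}, preprint, 2024.

\bibitem{KhMa} B. Khan and D. Maclagan, \emph{Tropical vector bundles}, preprint, 2024.

\bibitem{Kl} A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.

\bibitem{LP} M. Larson and E. Partida, \emph{Hodge theory for combinatorial projective bundles}, preprint, 2026.

\bibitem{LS} M. Larson and A. Stapledon, \emph{Positivity properties of Schur classes}, arXiv:2609.13025.

\bibitem{LZ} E. Li and W. Zheng, \emph{Hodge--Riemann relations for nef bundles}, arXiv:2610.37650.

\bibitem{Ma} S. Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.

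\bibitem{Mc} P. McMullen, \emph{On simple polytopes}, Invent. Math. \textbf{113} (1993), 419--444.

\bibitem{NW} K.-H. Nguyen-Dang and Z. Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.

\bibitem{Pa} S. Payne, \emph{Moduli of toric vector bundles}, Compos. Math. \textbf{144} (2008), 1199--1213.

\bibitem{RT} J. Ross and M. Toma, \emph{Hodge--Riemann bilinear relations for Schur classes of ample vector bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023), 197--241.

\bibitem{Sp} H. Spink, \emph{Combinatorial Bloch--Gieseker inequalities on toric surfaces}, arXiv:2611.24692.

\bibitem{Ti} V. Timorin, \emph{An analogue of the Hodge--Riemann relations for simple convex polytopes}, Russian Math. Surveys \textbf{54} (1999), 381--426.

\end{thebibliography}

\end{document}
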